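\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\R^N}}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\title[Uniqueness and non-uniqueness for non-local problems]
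{Uniqueness and non-uniqueness for non-local, non-linear initial value problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K55, 35K65, 35R11, 35A02}
\keywords{Non-local diffusion, entropy solutions, very weak solutions, convex integration}

\begin{document}

\begin{abstract}
We study the Cauchy problem for non-local diffusion equations whose jump kernel
depends on the solution. Karch, Kassmann and Krupski proved existence and
uniqueness of bounded $BV$ solutions for homogeneous kernels of order less than
one. We prove existence and uniqueness of entropy solutions for all data in
$L^1\cap L^\infty$ and for kernels with a general L\'evy singularity, which may
depend on the position and need only be continuous in the solution. We also show
that a selection criterion is necessary. For one of the examples of Karch,
Kassmann and Krupski every initial condition, including zero, gives rise to a
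continuum of bounded, integrable very weak solutions.
\end{abstract}

\maketitle

\section{Introduction}

Diffusion driven by jumps is described by integral operators, of which the
fractional Laplacian is the best known. In non-linear models the rate of jumps
between two points also depends on the concentration at those points. Karch,
Kassmann and Krupski~\cite{KKK} developed a common framework for such models.
Their theory leaves out general L\'evy singularities and gives no uniqueness
outside the space $BV$, see \cite[Remarks~1.3 and~1.7]{KKK}. This paper addresses
both points.

\subsection*{Statement of the problem}
Let $N\geq1$. We consider the problem
\begin{equation}\label{P}
 \dt u+\cL_uu=0\quad\text{on }(0,\infty)\times\X,\qquad u(0)=u_0,
\end{equation}
where, formally,
\[
 (\cL_vu)(x)=\int_\X\big[u(x)-u(y)\big]\rho\big(v(x),v(y);x,y\big)\,dy .
\]
We call $G(a,b;x,y)=(a-b)\rho(a,b;x,y)$ the \emph{flux} of the kernel $\rho$.

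\begin{definition}\label{def:kernel}
A Borel function $\rho:\R^2\times\R^{2N}\to[0,\infty)$ is an \emph{admissible
jump kernel} if the following conditions hold for all $x\neq y$.
\begin{description}
\item[(C1)] $\rho(a,b;x,y)=\rho(b,a;y,x)$.
\item[(C2)] $G$ is continuous in $(a,b)$, and $G(a,b;x,y)\geq G(c,d;x,y)$
 whenever $a\geq c\geq d\geq b$.
\item[(C3)] For every $R\geq1$ there is a constant $\Lambda_R\geq0$ such that
 \[
  \rho(a,b;x+h,y+h)\leq e^{\Lambda_R|h|}\rho(a,b;x,y)
  \quad\text{if }|a|,|b|\leq R,\ h\in\X .
 \]
\item[(C4)] For every $R\geq1$ there is an even function $m_R:\X\to[0,\infty)$
 with $\int(1\wedge|z|^2)m_R(z)\,dz<\infty$ such that
 \[
  \rho(a,b;x,y)\leq m_R(x-y)\quad\text{if }|a|,|b|\leq R
  \text{ and }|a-b|\leq R|x-y| .
 \]
\end{description}
\end{definition}

\begin{remark}
The \emph{homogeneous jump kernels} of \cite[Definition~1.1]{KKK} satisfy (C1),
(C2) and three further conditions. They depend on $(x,y)$ only through $|x-y|$.
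They obey $\rho\leq m_R$ for all $|a|,|b|\leq R$, with
$\int(1\wedge|z|)m_R\,dz<\infty$. Finally, they are continuous in $(a,b)$ and
locally Lipschitz off the diagonal $a=b$, with constants proportional to $m_R$.
After a modification on a null set, each of them is admissible with $\Lambda_R=0$.
\end{remark}

We write $y=x+z$ and abbreviate
\[
 \delta f(x,z)=f(x)-f(x+z),\qquad
 G_u(t,x,z)=G\big(u(t,x),u(t,x+z);x,x+z\big).
\]
For a homogeneous jump kernel, a bounded function $u$ is a \emph{very weak
solution} \cite[Definition~4.1]{KKK} if $u(t)\to u_0$ in $L^1_{\rm loc}$ as
$t\to0$ and $\iint u\,(\dt-\cL_u)\psi\,dx\,dt=0$ for all
$\psi\in C_c^\infty((0,\infty)\times\X)$. By (C1), this identity is the same as
\begin{equation}\label{weak}
 \int_0^\infty\!\!\int u\,\dt\psi\,dx\,dt
 =\frac12\int_0^\infty\!\!\iint G_u\,\delta\psi\,dx\,dz\,dt .
\end{equation}
For more singular kernels the right-hand side need not make sense for a function
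which is merely bounded. We use the following notion.

\begin{definition}\label{def:entropy}
A function $u\in L^\infty((0,\infty)\times\X)\cap C([0,\infty),L^1(\X))$ with
$u(0)=u_0$ is an \emph{entropy solution} of problem~\eqref{P} if
\[
 \cE_T(u)=\int_0^T\!\!\iint G_u\,\delta u\,dx\,dz\,dt<\infty
 \quad\text{for every }T>0
\]
and
\begin{equation}\label{entropy}
 \int_0^\infty\!\!\int\beta(u)\,\dt\psi\,dx\,dt
 \geq\frac12\int_0^\infty\!\!\iint G_u\,\delta\big(\beta'(u)\psi\big)\,dx\,dz\,dt
\end{equation}
for all convex $\beta\in C^2(\R)$ and all
$0\leq\psi\in C_c^\infty((0,\infty)\times\X)$.
\end{definition}

The integrals converge absolutely, see Section~\ref{sec:operator}. The choice
$\beta(a)=\pm a$ shows that entropy solutions satisfy~\eqref{weak}.

\subsection*{Main results}
The first result extends \cite[Theorem~1.5 and Corollary~1.6]{KKK}.

\begin{theorem}\label{thm:main}
Let $\rho$ be an admissible jump kernel. For every
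$u_0\in L^1(\X)\cap L^\infty(\X)$ problem~\eqref{P} has exactly one entropy
solution $u$. For all $t\geq0$ it satisfies
\begin{itemize}
\item $\int u(t)\,dx=\int u_0\,dx$;
\item $\|u(t)\|_p\leq\|u_0\|_p$ for all $p\in[1,\infty]$;
\item $\|(u(t)-v(t))^+\|_1\leq\|(u_0-v_0)^+\|_1$, where $v$ is the entropy
 solution with initial condition $v_0$.
\end{itemize}
In particular, the $L^1$-contraction and the comparison principle hold, and
non-negative data give non-negative solutions.

If $\Lambda_R=0$ for all $R$, the total variation of $u(t)$ does not exceed that
of $u_0$. If $\rho$ is a homogeneous jump kernel, then $u$ is the solution
constructed in~\cite{KKK}.
\end{theorem}

For homogeneous jump kernels one may ask whether very weak solutions are already
unique in the class in which \cite[Corollary~1.6]{KKK} provides them. They are not.

\begin{theorem}\label{thm:wild}
Let $0<A_1<A_2<1$ and let $\Psi:[0,\infty)\to[A_1,A_2]$ be non-decreasing, locally
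Lipschitz and not constant. Consider the homogeneous jump kernel
\begin{equation}\label{varorder}
 \rho(a,b;x,y)=|x-y|^{-N-\Psi(|a-b|)}\,\one_{\{|x-y|<1\}} .
\end{equation}
For every $u_0\in L^1(\X)\cap L^\infty(\X)$ problem~\eqref{P} has a continuum of
very weak solutions in
\[
 L^\infty\big([0,\infty),L^1(\X)\cap L^\infty(\X)\big)
 \cap C\big([0,\infty),L^1(\X)\big).
\]
\end{theorem}

\begin{remark}
The case $\Psi(r)=\frac12-\frac14e^{-r}$ is one of the models in the introduction
of~\cite{KKK}, see also \cite[Proposition~5.10]{KKK}. If $\Psi$ is constant, the
equation is linear and the Fourier transform gives uniqueness in the above class.
Within the family~\eqref{varorder}, very weak solutions are therefore unique if
and only if the equation is linear.
\end{remark}

\subsubsection*{Strategy of the proof of Theorem~\ref{thm:main}}
We use the doubling of variables of Kru\v{z}kov~\cite{Kru} in a quantitative form,
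in the spirit of Kuznetsov~\cite{Kuz}. The main term has a sign for the same
reason as in the Kato inequality of \cite[Theorem~2.6]{KKK}. Small jumps are
controlled by the energy $\cE_T$ instead of the $BV$-norm. The dependence of the
kernel on the position produces an error which the energy does not control. We
absorb it by estimating the doubled inequality in two ways, one of which retains
the entropy dissipation. The resulting Theorem~\ref{thm:doubling} gives both
uniqueness and compactness of approximate solutions.

\subsubsection*{Strategy of the proof of Theorem~\ref{thm:wild}}
We construct a bounded, compactly supported function $U$ which belongs to no
space $H^s$ with $s>0$, although the distribution $\cL_UU$ is a continuous
function. To this end we add oscillations to a family of probability measures
until they become Dirac masses. At high frequencies the kernel~\eqref{varorder}
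is far more sensitive to the largest increments than to the others. The error
caused by an oscillation can thus be cancelled by a very small correction.
Solutions of~\eqref{P} are then obtained as $U+w$, where $w$ solves a gradient
flow. Forcing strong convergence through ever faster oscillations is the basic
idea of convex integration, see~\cite{MS,DLS}.

\subsection*{Scope of the results}
\subsubsection*{Known models}
General singularities have been treated for fluxes of a special form. For
$G=(f(a)-f(b))\mu(x-y)$, del Teso, Endal and Jakobsen~\cite{dTEJ} prove
uniqueness of bounded, integrable distributional solutions, even when $\mu$ is an
arbitrary symmetric L\'evy measure. Theorem~\ref{thm:wild} shows that their result
does not extend to the framework of~\cite{KKK}. Filtration equations with rough
kernels are studied in~\cite{dPQR}. For the fractional $p$-Laplacian and its
doubly non-linear versions we refer to~\cite{MRT,CH} and to the recent comparison
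principle of Strunk~\cite{Str}. In these works the flux depends on $(a,b)$ only
through one difference $f(a)-f(b)$.

Entropy solutions for conservation laws with fractional diffusion go back to
Alibaud~\cite{Ali}, see also~\cite{CJ,KU}. Du, Huang and LeFloch~\cite{DHL} apply
the doubling of variables to a translation-invariant, one-dimensional model with
a monotone two-point flux. Fjordholm and Ruf~\cite{FR} show that its weak
solutions are entropy solutions under a condition limiting the short-range
interactions.

Non-uniqueness of weak solutions is known for the fractal Burgers
equation~\cite{AA}, where it is caused by the local convection term. Closer to
Theorem~\ref{thm:wild} are the very weak solutions of infinite energy of the
local $p$-Laplace equation, constructed by Colombo and Tione~\cite{CT}. We know
of no earlier example of non-uniqueness of bounded solutions in the framework
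of~\cite{KKK}.

\subsubsection*{New models}
Theorem~\ref{thm:main} applies to the convex diffusion operator of~\cite{KKK}
with any even L\'evy density, and to kernels of variable order with
$\Psi(0)<2$. It also applies to sums of these with porous medium and
$p$-Laplace operators, each with its own variable coefficient.

\subsubsection*{Potential extensions}
We do not treat singular non-linearities (fast diffusion, $p<2$), merely
measurable dependence on the position, or non-integrable data. We do not know
whether \eqref{weak} and finite energy imply~\eqref{entropy} for every admissible
kernel.

\subsection*{Outline}
Section~\ref{sec:operator} contains estimates of the flux. In
Section~\ref{sec:regular} we solve regularized problems. Theorem~\ref{thm:main}
is proved in Section~\ref{sec:construction} and Theorem~\ref{thm:wild} in
Section~\ref{sec:wild}. Examples are collected in Section~\ref{sec:examples}.

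\section{Non-linear L\'evy operator}\label{sec:operator}

In Sections~\ref{sec:operator}--\ref{sec:construction} the kernel $\rho$ is
admissible. We denote by $B_L$ the open ball of radius $L$ centred at $0$. We fix
$\zeta_1\in C_c^\infty(B_2)$ with $0\leq\zeta_1\leq1$ and $\zeta_1=1$ on $B_1$,
and put $\zeta_L(x)=\zeta_1(x/L)$ for $L\geq1$. Then
$|\delta\zeta_L|\leq C(1\wedge|z|/L)$.

The map $(x,z)\mapsto(x+z,-z)$ preserves the Lebesgue measure and changes the
signs of $G_u$ and $\delta f$. We refer to this as \emph{symmetry}. It allows us
to replace a restriction on $x+z$ in an integral by the same restriction on $x$.

\begin{lemma}\label{lem:flux}
The functions $G$ and $G^+=\max(G,0)$ are non-decreasing in $a$ and
non-increasing in $b$. If $|u|\leq M$, $R\geq M\geq1$ and $0<r\leq1$, then
\begin{align}
 |G_u|\,|z|&\leq R^{-1}G_u\,\delta u+R|z|^2m_R(z),\label{small}\\
 |G_u|&\leq|\delta u|\,m_{2M/r}(z)\qquad\text{for }|z|>r.\label{large}
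\end{align}
\end{lemma}
\begin{proof}
The function $G^+=(a-b)^+\rho$ is monotone by (C2). By (C1),
\begin{equation}\label{split}
 G(a,b;x,y)=G^+(a,b;x,y)-G^+(b,a;y,x),
\end{equation}
so $G$ is monotone too. If $|\delta u|>R|z|$, then
$|G_u||z|\leq R^{-1}G_u\delta u$. Otherwise (C4) gives $|G_u|\leq R|z|m_R(z)$.
Finally, for $|z|>r$ we have $|\delta u|\leq(2M/r)|z|$, and (C4)
gives~\eqref{large}.
\end{proof}

If $u$ is bounded and $\cE_T(u)<\infty$, it follows that
\begin{equation}\label{integrable}
 (1\wedge|z|)\,G_u\in L^1(E\times\X)
 \quad\text{for every $E\subset(0,T)\times\X$ of finite measure.}
\end{equation}
The integrand in~\eqref{entropy} can be written as
\begin{equation}\label{product}
 G_u\,\delta\big(\beta'(u)\psi\big)
 =\psi(t,x)\,G_u\,\delta\beta'(u)+\beta'\big(u(t,x+z)\big)\,G_u\,\delta\psi .
\end{equation}
The first term is non-negative and at most $CG_u\delta u$. The second one is
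integrable by~\eqref{integrable} and symmetry. Hence
Definition~\ref{def:entropy} makes sense.

\begin{lemma}\label{lem:convex}
Let $u$ be an entropy solution, $\beta:\R\to\R$ any convex function, and $\beta'$
either its left or its right derivative. Then \eqref{entropy} holds and both
terms in~\eqref{product} are integrable. Moreover, for
$0\leq\zeta\in C_c^\infty(\X)$ and $T>0$,
\begin{multline}\label{local}
 \int\beta(u(T))\zeta\,dx+\frac12\int_0^T\!\!\iint\zeta(x)\,G_u\,\delta\beta'(u)\\
 \leq\int\beta(u_0)\zeta\,dx
 -\frac12\int_0^T\!\!\iint\beta'\big(u(t,x+z)\big)\,G_u\,\delta\zeta .
\end{multline}
\end{lemma}
\begin{proof}
Convolve $\beta$ with mollifiers supported on one side of the origin. The
derivatives converge everywhere, and locally boundedly, to the chosen one-sided
derivative. Apply the Fatou lemma to the first term in~\eqref{product} and
dominated convergence to the second one. To get~\eqref{local}, take
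$\psi=\vartheta(t)\zeta(x)$ with $\vartheta\uparrow\one_{(0,T)}$ and use the
continuity of $u$ in $L^1$.
\end{proof}

\begin{lemma}\label{lem:global}
Let $u$ be an entropy solution and let $\beta\in C^1(\R)$ be convex with
$\beta(0)=\beta'(0)=0$. Then
\begin{equation}\label{global}
 \int\beta(u(T))\,dx+\frac12\int_0^T\!\!\iint G_u\,\delta\beta'(u)
 \leq\int\beta(u_0)\,dx .
\end{equation}
In particular $\cE_T(u)\leq\|u_0\|_2^2$ and $\|u(T)\|_p\leq\|u_0\|_p$ for
$p\in[1,\infty]$.
\end{lemma}
\begin{proof}
Suppose first that $\beta$ vanishes near $0$. Then
$\{\beta'(u)\neq0\}$ has finite measure in $(0,T)\times\X$. Take $\zeta=\zeta_L$
in~\eqref{local}. By \eqref{integrable}, symmetry and dominated convergence, the
last term tends to $0$ as $L\to\infty$, which gives~\eqref{global}. In general,
apply this to the functions $\beta_k\leq\beta$ defined by $\beta_k(0)=0$ and
$\beta_k'=(|\beta'|-1/k)^+\sgn\beta'$, and use the Fatou lemma. For the last
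claims take $\beta(a)=|a|^p$ with $1<p<\infty$, and then let $p\to1$ and
$p\to\infty$.
\end{proof}

For fixed $T>0$, and for $L\geq1$ and $0<\eps\leq1$, we set
\begin{align*}
 \cR_{L,\eps}(u)&=\int_0^T\!\!\int_{B_{3L}}\!\int|G_u|\,(\eps\wedge|z|)\,dz\,dx\,dt,\\
 \cT_L(u)&=\int_0^T\!\!\int_{B_{3L}}\!\int|G_u|\,
 \Big(1\wedge\frac{|z|}L\Big)\,dz\,dx\,dt .
\end{align*}

\begin{lemma}\label{lem:uniform}
Fix $M\geq1$. The following limits are uniform with respect to all entropy
solutions with $\|u_0\|_1+\|u_0\|_\infty\leq M$ and all admissible kernels with
the same functions $m_R$:
\begin{enumerate}
\item[(a)] $\int_0^T\int_{B_{3L}}\int_{|z|\leq r}|G_u||z|\to0$ as $r\to0$, for
 every $L$;
\item[(b)] $\cR_{L,\eps}(u)\to0$ as $\eps\to0$, for every $L$;
\item[(c)] $\cT_L(u)\to0$ as $L\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:global}, $|u|\leq M$, $\|u(t)\|_1\leq M$ and
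$\cE_T(u)\leq M^2$. By~\eqref{small}, the integral in (a) is at most
\[
 M^2/R+RT|B_{3L}|\int_{|z|\leq r}|z|^2m_R(z)\,dz .
\]
We choose first $R$ large and then $r$ small. By~\eqref{large}, for every $t$,
\begin{equation}\label{large2}
 \int\!\!\int_{|z|>r}|G_u|\,dz\,dx\leq2M\int_{|z|>r}m_{2M/r}(z)\,dz<\infty .
\end{equation}
Together with (a), this gives (b).

In (c), the set $\{|z|>1\}$ contributes at most
$2MT\int_{|z|>1}(1\wedge|z|/L)m_{2M}\,dz$, which tends to $0$. The set
$\{|\delta u|>|z|\}$ contributes at most $M^2/L$. There remains the set
$F=\{x\in B_{3L},\ 0<|\delta u|\leq|z|\leq1\}$, on which the kernel is at most
$m_M(z)$. Put $\gamma=1/(2N)$ and $\bar u=\max(|u(t,x)|,|u(t,x+z)|)$. For
$\beta(a)=|a|^{1+\gamma}$ we have
$G_u\delta\beta'(u)\geq\gamma\bar u^{\gamma-1}G_u\delta u$ on $F$. The H\"older
inequality gives
\[
 \int_{B_{3L}}\bar u^{1-\gamma}\,dx\leq(2M)^{1-\gamma}|B_{3L}|^\gamma\leq CL^{1/2}.
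\]
By the Cauchy--Schwarz inequality and~\eqref{global},
\[
 \iiint_F|G_u||z|
 \leq\Big(\iiint_F\bar u^{\gamma-1}G_u\,\delta u\Big)^{1/2}
 \Big(\iiint_F\bar u^{1-\gamma}|z|^2m_M(z)\Big)^{1/2}\leq CL^{1/4}.
\]
Thus $F$ contributes at most $CL^{-3/4}$ to $\cT_L(u)$.
\end{proof}

\section{Regular jump kernels}\label{sec:regular}

As in \cite[Section~3]{KKK}, we first solve the problem for kernels which make it
an ordinary differential equation in $L^1\cap L^\infty$. Since the flux is only
continuous, we smooth it by a one-sided average, which preserves all the
conditions of Definition~\ref{def:kernel}.

\begin{lemma}\label{lem:approx}
There are admissible kernels $\rho_n$, with the same $\Lambda_R$ and $m_R$ as
$\rho$, whose fluxes $G^n$ have the following properties.
\begin{enumerate}
\item[(a)] $G^n(a_n,b_n;x,y)\to G(a,b;x,y)$ if $(a_n,b_n)\to(a,b)$ and $x\neq y$.
\item[(b)] For all $n$ and $R\geq1$ there is $J\in L^1(\X)$ such that, for
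 $a,b,c,d\in[-R,R]$,
 \[
  |G^n(a,b;x,y)-G^n(c,d;x,y)|\leq J(x-y)\big(|a-c|+|b-d|\big).
 \]
\end{enumerate}
\end{lemma}
\begin{proof}
Let
\begin{align*}
 F_n(a,b;x,y)&=\one_{\{|x-y|>1/n\}}\int_0^1\!\!\int_0^1
 G^+\Big(a-\frac pn,b+\frac qn;x,y\Big)\,dp\,dq,\\
 G^n(a,b;x,y)&=F_n(a,b;x,y)-F_n(b,a;y,x).
\end{align*}
Put $\rho_n=G^n/(a-b)$ for $a\neq b$ and $\rho_n=0$ for $a=b$. By
Lemma~\ref{lem:flux}, $F_n$ has the same monotonicity as $G^+$ and
$0\leq F_n\leq G^+$. Hence $0\leq\rho_n\leq\rho$, and (C1), (C2), (C4) follow.
The integrand vanishes unless both $a-p/n$ and $b+q/n$ lie in $[b,a]$, so (C3)
holds with the same constants. Property (a) follows from~\eqref{split} and the
continuity of $G$. For $|a|,|b|\leq R$ the derivatives of $F_n$ in $a$ and $b$
are bounded by
\[
 n\,G^+(a,b;x,y)\one_{\{|x-y|>1/n\}}\leq2nR\,m_{2nR}(x-y)\one_{\{|x-y|>1/n\}},
\]
which gives (b).
\end{proof}

\begin{lemma}\label{lem:classical}
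For every $u_0\in L^1\cap L^\infty$ problem~\eqref{P} with the kernel $\rho_n$ has
an entropy solution $u_n\in C^1([0,\infty),L^1\cap L^\infty)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:approx}(b), $G^n_u\in L^1(\R^{2N})$ for $u\in L^1\cap L^\infty$,
and $u\mapsto\int G^n_u\,dz$ maps $L^1\cap L^\infty$ to itself and is Lipschitz on
bounded sets. The Picard theorem gives a local solution $u_n$. By symmetry,
\[
 \int\varphi\,\dt u_n\,dx=-\frac12\iint G^n_{u_n}\,\delta\varphi\,dx\,dz
 \quad\text{for every }\varphi\in L^\infty(\X).
\]
The choice $\varphi=|u_n|^{p-1}\sgn u_n$ shows that $\|u_n(t)\|_p$ does not
increase for $1<p<\infty$, and hence also for $p=1,\infty$. The solution is
therefore global. The choice $\varphi=\beta'(u_n)\psi$ gives~\eqref{entropy} with
equality. The energy is finite because $u_n$ is bounded and $G^n_{u_n}$ is
integrable on $(0,T)\times\R^{2N}$.
\end{proof}

\section{Construction of solutions}\label{sec:construction}

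\subsection*{Doubling of variables}
Let $\eta_\eps\geq0$ be a standard even mollifier supported in $B_\eps$, and let
\[
 \phi(x,x')=\eta_\eps(x-x')\,\zeta_L(x'),\qquad 0<\eps\leq1\leq L .
\]

\begin{theorem}\label{thm:doubling}
Let $u,v$ be entropy solutions with $|u|,|v|\leq M$, $M\geq1$, and let
\begin{align*}
 Y(t)&=\iint\big(u(t,x)-v(t,x')\big)^+\phi(x,x')\,dx\,dx',\\
 \Sigma&=\cR_{L,\eps}(u)+\cR_{L,\eps}(v)+\cT_L(u)+\cT_L(v).
\end{align*}
Then $Y(t)\leq Y(0)+C\Sigma$ for $0\leq t\leq T$, where $C$ depends only on $N$
and $\Lambda_M$.
\end{theorem}
\begin{proof}
Let $\Theta(t,s)=\vartheta(t)\omega_\tau(t-s)$, where
$\vartheta\in C_c^\infty(0,T)$, $0\leq\vartheta\leq1$, and $\omega_\tau$ is a
mollifier so narrow that $\Theta\in C_c^\infty((0,T)^2)$. The integral of $\Theta$
in either variable is at most $1$. We write
\[
 P=G_u(t,x,z),\qquad Q=G_v(s,x',z),\qquad H=\one_{\{u(t,x)>v(s,x')\}}
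\]
and $\langle f\rangle=\int f\,\Theta\,dx\,dx'\,dz\,dt\,ds$. For a function $f$ of
$(x,x')$ we denote by $f^{10}$, $f^{01}$, $f^{11}$ its values at $(x+z,x')$,
$(x,x'+z)$, $(x+z,x'+z)$, respectively.

We apply Lemma~\ref{lem:convex} with the test function $\Theta\phi$ twice. For $u$
we take $\beta(a)=(a-v(s,x'))^+$ and its left derivative, so that $\beta'(u)=H$.
For $v$ we take $\beta(c)=(u(t,x)-c)^+$ and its right derivative, so that
$\beta'(v)=-H$. We integrate in the remaining variables and add the results:
\begin{equation}\label{doubled}
 2\int\big(u(t,x)-v(s,x')\big)^+\phi\;\vartheta'(t)\,\omega_\tau(t-s)
 \,dx\,dx'\,dt\,ds\geq I,
\end{equation}
where
\[
 I=\big\langle P\,(H\phi-H^{10}\phi^{10})\big\rangle
  -\big\langle Q\,(H\phi-H^{01}\phi^{01})\big\rangle .
\]

\emph{Step 1: a bound which retains the dissipation.}
By~\eqref{product},
\[
 I=\big\langle P(H-H^{10})\phi\big\rangle+D
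 +\big\langle PH^{10}(\phi-\phi^{10})\big\rangle
 -\big\langle QH^{01}(\phi-\phi^{01})\big\rangle,
\]
where the first integrand is non-negative and
\[
 D=\big\langle Q(H^{01}-H)\phi\big\rangle
  =\big\langle|Q|\,|H^{01}-H|\,\phi\big\rangle .
\]
The integral $\int|\phi-\phi^{10}|\,dx'$ is at most $C\eps^{-1}(\eps\wedge|z|)$
and vanishes unless $x$ or $x+z$ lies in $B_{3L}$. The same holds for
$\int|\phi-\phi^{01}|\,dx$, with $x'$ in place of $x$. So the last two terms of
$I$ converge absolutely and are bounded by $C\Sigma/\eps$. By~\eqref{doubled} the
two non-negative terms are then finite. Thus all the integrals converge
absolutely, and
\begin{equation}\label{first}
 I\geq D-C\Sigma/\eps .
\end{equation}

\emph{Step 2: a bound which uses monotonicity.}
Fix $t$, $s$ and $z\neq0$. By~\eqref{large}, $P$ and $Q$ are bounded. Since $P$
does not depend on $x'$ and $Q$ does not depend on $x$, translations in these
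variables show that the integral over $(x,x')$ in $I$ equals
$\iint(P-Q)(H\phi-H^{11}\phi^{11})\,dx\,dx'$. Let
\[
 \widetilde Q=G\big(v(s,x'),v(s,x'+z);x,x+z\big),\qquad
 K=(\widetilde Q-Q)\phi .
\]
Then
\begin{multline}\label{four}
 (P-Q)(H\phi-H^{11}\phi^{11})
 =(P-\widetilde Q)(H-H^{11})\phi+(P-Q)H^{11}(\phi-\phi^{11})\\
 +K(H-H^{01})+K(H^{01}-H^{11}).
\end{multline}

The first term is non-negative. Indeed, if $H-H^{11}=1$, then $u(t,x)>v(s,x')$ and
$u(t,x+z)\leq v(s,x'+z)$, so $P\geq\widetilde Q$ by Lemma~\ref{lem:flux}. In the
same way, $H-H^{11}=-1$ implies $P\leq\widetilde Q$.

In the second term, $\phi-\phi^{11}=\eta_\eps(x-x')\,\delta\zeta_L(x',z)$. Its
contribution to $I$ is at most $C(\cT_L(u)+\cT_L(v))$ in absolute value.

For fixed $x'$, condition (C3) gives $\widetilde Q=Qe^{\theta(x)}$, where $\theta$
is $\Lambda_M$-Lipschitz and $\theta(x')=0$. Since $|x-x'|\leq\eps$ on the support
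of $\phi$, we get
\[
 |K|\leq C_1\eps|Q|\phi,\qquad\int|\nabla_xK|\,dx\leq C|Q|\zeta_L(x').
\]
The third term in~\eqref{four} therefore contributes at least $-C_1\eps D$. In
the fourth term we move the translation in $x$ onto $K$:
\[
 \Big|\int K(H^{01}-H^{11})\,dx\Big|
 \leq\int|K(x,x')-K(x-z,x')|\,dx
 \leq C(\eps\wedge|z|)\,|Q|\,\zeta_L(x').
\]
It contributes at least $-C\cR_{L,\eps}(v)$. Altogether,
\begin{equation}\label{second}
 I\geq-C_1\eps D-C\Sigma .
\end{equation}

\emph{Step 3.}
We multiply~\eqref{first} by $C_1\eps$ and add~\eqref{second}. The term $D$
cancels, so $(1+C_1\eps)I\geq-C\Sigma$ and hence $I\geq-C\Sigma$. We insert this
in~\eqref{doubled} and let $\tau\to0$. Since $u$ and $v$ are continuous in $L^1$,
we obtain $\int_0^TY\vartheta'\,dt\geq-C\Sigma$. It remains to let
$\vartheta\uparrow\one_{(0,t)}$.
\end{proof}

\begin{corollary}[Contraction and uniqueness]\label{cor:contraction}
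Any two entropy solutions satisfy $\|(u(t)-v(t))^+\|_1\leq\|(u_0-v_0)^+\|_1$ for
all $t\geq0$.
\end{corollary}
\begin{proof}
In Theorem~\ref{thm:doubling} let first $\eps\to0$ and then $L\to\infty$, and use
Lemma~\ref{lem:uniform}.
\end{proof}

\subsection*{Approximate solutions}

\begin{theorem}[Existence]\label{thm:existence}
For every $u_0\in L^1\cap L^\infty$ problem~\eqref{P} has an entropy solution.
\end{theorem}
\begin{proof}
Let $u_n$ be given by Lemma~\ref{lem:classical}. Fix $T>0$ and
$M\geq1+\|u_0\|_1+\|u_0\|_\infty$. Lemma~\ref{lem:uniform} and
Theorem~\ref{thm:doubling} apply to $u_n$, with the flux $G^n$, uniformly in $n$.

Take $\beta(a)=|a|$ and $\zeta=\zeta_{L'}-\zeta_L$ in~\eqref{local}, with
$L'\geq2L$, and let $L'\to\infty$. For $t\leq T$ we get
\[
 \int_{|x|>2L}|u_n(t)|\,dx\leq\int_{|x|>L}|u_0|\,dx+C\cT_L(u_n),
\]
which is uniformly small for large $L$. Next, apply Theorem~\ref{thm:doubling}
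with $u=v=u_n$. Exchanging $x$ and $x'$ to estimate the negative part, we obtain
\[
 \|u_n(t)-\eta_\eps*u_n(t)\|_{L^1(B_{L-1})}
 \leq2\sup_{|h|\leq\eps}\|u_0(\cdot+h)-u_0\|_1
 +C\cR_{L,\eps}(u_n)+C\cT_L(u_n).
\]
This is uniformly small if we choose first $L$ large and then $\eps$ small. For
fixed $\eps$ the functions $\eta_\eps*u_n(t)$ are bounded in $C^1$. Hence the set
$\{u_n(t):n\geq1,\ t\leq T\}$ has compact closure in $L^1(\X)$.

For $\varphi\in C_c^\infty(\X)$ and $s<t$ we have
\[
 \Big|\int\big(u_n(t)-u_n(s)\big)\varphi\,dx\Big|
 \leq\frac12\int_s^t\!\!\iint|G^n_{u_n}|\,|\delta\varphi| .
\]
By Lemma~\ref{lem:uniform}(a) and~\eqref{large2}, the functions
$t\mapsto\int u_n(t)\varphi\,dx$ are equicontinuous. On a compact subset of $L^1$,
convergence in distributions is equivalent to convergence in norm. By the
Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence converges to some
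$u$ in $C([0,T],L^1)$ for every $T$, and almost everywhere. Clearly $|u|\leq M$
and $u(0)=u_0$.

By Lemma~\ref{lem:approx}(a), $G^n_{u_n}\to G_u$ almost everywhere, so the Fatou
lemma gives $\cE_T(u)\leq M^2$. We pass to the limit in~\eqref{entropy}
using~\eqref{product}. To the first term we apply the Fatou lemma. The second
term converges on $\{|z|>r\}$ by~\eqref{large} and dominated convergence. Its
integral over $\{|z|\leq r\}$ tends to $0$ with $r$. For $u_n$ this holds
uniformly by Lemma~\ref{lem:uniform}(a), and for $u$ it follows
from~\eqref{integrable}. Thus $u$ satisfies~\eqref{entropy}.
\end{proof}

\subsection*{Properties of entropy solutions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence, uniqueness and the two inequalities are contained in
Theorem~\ref{thm:existence}, Corollary~\ref{cor:contraction} and
Lemma~\ref{lem:global}. Inequality~\eqref{local} with $\beta(a)=\pm a$ gives
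$|\int(u(T)-u_0)\zeta_L\,dx|\leq C\cT_L(u)$. By Lemma~\ref{lem:uniform}(c), mass
is conserved.

If all $\Lambda_R$ vanish, translates of entropy solutions are entropy solutions.
Hence $\|u(t,\cdot+h)-u(t)\|_1\leq\|u_0(\cdot+h)-u_0\|_1$ for all $h$. Dividing by
$|h|$ and letting $h\to0$ along the coordinate axes, we get the bound on the
total variation $\sum_i|\partial_iu|(\X)$.

Let now $\rho$ be a homogeneous jump kernel and $u_0\in BV\cap L^\infty$. Then $u$
is a very weak solution which is bounded in $BV\cap L^\infty$ and continuous in
$L^1$. By \cite[Corollary~4.12]{KKK} there is only one such solution. For general
$u_0$, the solution in \cite[Theorem~4.17]{KKK} is the limit in $L^1$ of the
solutions with mollified data. By Corollary~\ref{cor:contraction} this limit is $u$.
\end{proof}

\section{Non-uniqueness of very weak solutions}\label{sec:wild}

In this section $\rho$ is the kernel~\eqref{varorder}. Its flux is
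$G_u=\Phi(\delta u,z)$, where
\[
 \Phi(r,z)=r\,|z|^{-N-\Psi(|r|)}\one_{\{|z|<1\}}
\]
is odd in $r$ and even in $z$. All integrals in $z$ are taken over $B_1$ unless
stated otherwise. Fix $A\in(A_2,1)$. For $0<|z|<1$ and almost every $r$,
\[
 \partial_r\Phi=|z|^{-N-\Psi(|r|)}\big(1+|r|\Psi'(|r|)\log(1/|z|)\big).
\]
Therefore
\begin{equation}\label{Phi}
 |z|^{-N-A_1}\leq\frac{\Phi(r,z)-\Phi(r',z)}{r-r'}\leq C_R|z|^{-N-A}
 \quad\text{for }|r|,|r'|\leq R,\ r\neq r'.
\end{equation}
In the same way, $\rho$ is locally Lipschitz in $(a,b)$ with constant
$C_R|z|^{-N-A}$. So it is a homogeneous jump kernel with
$m_R(z)=|z|^{-N-A}\one_{\{|z|<1\}}$.

\subsection*{The operator on measures}
Let $2\ell$ be the first point at which $\Psi$ attains some fixed value larger
than $\Psi(0)$. Then $\ell>0$ and
\begin{equation}\label{ell}
 \Psi(r)<\Psi(2\ell)\quad\text{for }0\leq r<2\ell .
\end{equation}
Let $\cM$ be the Banach space of finite signed measures on $[-\ell,\ell]$ with the
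total variation norm. The bilinear form
\[
 \cB_z(\mu,\mu')=\iint\Phi(a-b,z)\,\mu(da)\,\mu'(db)
\]
on $\cM$ is antisymmetric, even in $z$, and of norm at most $C|z|^{-N-A}$.

Fix $\chi\in C^\infty(\X)$ with $0\leq\chi\leq1$ and $\{\chi>0\}=B_1$. Let
\[
 \nu^0_x=(1-\chi(x))\,\boldsymbol{\delta}_0+\chi(x)\,\frac{da}{2\ell},
\]
where $\boldsymbol{\delta}_0$ is the Dirac mass at $0$.

\begin{definition}
A \emph{state} is a map $\nu\in C^\infty(\X,\cM)$ such that every $\nu_x$ is a
probability measure and $c\,\nu^0_x\leq\nu_x\leq c^{-1}\nu^0_x$ for some $c>0$ and
all $x$. For a state we define
\begin{gather*}
 \bar\nu(x)=\int a\,\nu_x(da),\qquad
 V_\nu(x)=\iint(a-b)^2\,\nu_x(da)\,\nu_x(db),\\
 \cA\nu(x)=\int\cB_z(\nu_x,\nu_{x+z})\,dz .
\end{gather*}
\end{definition}

A state equals $\boldsymbol{\delta}_0$ outside $B_1$, so all its derivatives are
bounded. By antisymmetry,
$\cB_z(\nu_x,\nu_{x+z})=\cB_z(\nu_x,\nu_{x+z}-\nu_x)=O(|z|^{1-N-A})$, which is
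integrable. Hence $\cA\nu$ is continuous and vanishes outside $B_2$.

The next lemma adds an oscillation of fixed amplitude to $\bar\nu$ and leaves
$\cA\nu$ almost unchanged.

\begin{lemma}\label{lem:step}
Let $\nu$ be a state. There exist $0\leq W\in C_c^\infty(B_1)$ with
\begin{equation}\label{gain}
 \int W\,dx\geq\frac1{32\ell}\int V_\nu\,dx>0
\end{equation}
and states $\nu^\lambda$, defined for all large $\lambda$, such that
\[
 \|\bar\nu^\lambda-\bar\nu-W\cos(\lambda x_1)\|_\infty\to0
 \quad\text{and}\quad\|\cA\nu^\lambda-\cA\nu\|_\infty\to0
 \quad\text{as }\lambda\to\infty .
\]
\end{lemma}
\begin{proof}
Constants in this proof may depend on $\nu$, but not on $\lambda$ or $x$.

\emph{Step 1: the main perturbation.}
Let $0<\kappa<\ell$, let $\nu'_x$ be the restriction of $\nu_x$ to
$I_\kappa=[-\ell+\kappa,\ell-\kappa]$, and let $\zeta\in C_c^\infty(B_1)$ with
$0\leq\zeta\leq1$. Put
\[
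 \sigma_x(da)=\frac{\zeta(x)}{8\ell}\Big(\int(a-b)\,\nu'_x(db)\Big)\nu'_x(da).
\]
Then $\sigma\in C^\infty(\X,\cM)$, the measure $\sigma_x$ has total mass zero, and
$|\sigma_x|\leq\frac14\nu_x$. Its first moment is
\[
 W(x)=\int a\,\sigma_x(da)
 =\frac{\zeta(x)}{16\ell}\iint(a-b)^2\,\nu'_x(da)\,\nu'_x(db).
\]
The measures $\nu_x$ have no atoms at $\pm\ell$, and $\{V_\nu>0\}=B_1$. So
$W\uparrow V_\nu/(16\ell)$ as $\kappa\downarrow0$ and $\zeta\uparrow\one_{B_1}$.
We fix $\kappa$ and $\zeta$ for which~\eqref{gain} holds.

\emph{Step 2: the correction.}
For $\lambda\geq1$ let
\[
 S_\lambda(r)=\int(1-\cos\lambda z_1)\,\Phi(r,z)\,dz
 =r\lambda^{\Psi(|r|)}\int_{B_\lambda}\frac{1-\cos z_1}{|z|^{N+\Psi(|r|)}}\,dz .
\]
This function is odd and non-decreasing. The last integral lies between two
positive constants which depend only on $N$, $A_1$ and $A_2$. For $\mu\in\cM$
define
\begin{equation}\label{Z}
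 Z_\lambda(x,\mu)=\int\cB_z(\mu,\nu_{x+z}-\nu_x)\,dz
 +\iint S_\lambda(a-b)\,\mu(da)\,\nu_x(db).
\end{equation}
We shall correct $\sigma_x$ by a multiple of the measure $\tau(da)=\sgn(a)\,da$,
which has total mass zero, so that $Z_\lambda(x,\cdot)$ vanishes on the result.

For $\mu=\sigma_x$ and for $\mu=\tau$, both terms in~\eqref{Z} are smooth in $x$
with bounded derivatives, and the first one does not depend on $\lambda$. The
measures $\sigma_x$ and $\nabla_x\sigma_x$ are carried by $I_\kappa$, so for them
only increments $|a-b|\leq2\ell-\kappa$ occur. Hence, in the norm of $C^1(\X)$,
\[
 \|Z_\lambda(x,\sigma_x)\|_{C^1}\leq C\lambda^{\Psi(2\ell-\kappa)},\qquad
 \|Z_\lambda(x,\tau)\|_{C^1}\leq C\lambda^{\Psi(2\ell)} .
\]
By~\eqref{ell} and the continuity of $\Psi$ there is $h\in(0,\ell)$ with
\begin{equation}\label{gap}
 \Psi(2\ell-\kappa)+\Psi(2\ell)-2\Psi(2\ell-2h)<0 .
\end{equation}
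For $\mu=\tau$ the second term in~\eqref{Z} equals
\[
 \int_0^\ell\!\!\int\big[S_\lambda(a-b)-S_\lambda(-a-b)\big]\,\nu_x(db)\,da .
\]
The integrand is non-negative, and it is at least $S_\lambda(2\ell-2h)$ when
$\ell-h\leq b\leq a\leq\ell$. Let $\Omega\subset B_1$ be a compact neighbourhood
of $\supp\zeta$. For $x\in\Omega$ we have $\nu_x(db)\geq c\,db$ with $c>0$.
Therefore, for large $\lambda$,
\[
 Z_\lambda(x,\tau)\geq c'\lambda^{\Psi(2\ell-2h)}\quad\text{on }\Omega,
 \qquad c'>0 .
\]
Let $q_\lambda(x)=-Z_\lambda(x,\sigma_x)/Z_\lambda(x,\tau)$ on $\Omega$ and
$q_\lambda=0$ elsewhere. This function is smooth and supported in $\supp\zeta$.
By the quotient rule and~\eqref{gap},
\[
 \|q_\lambda\|_{C^1}
 \leq C\lambda^{\Psi(2\ell-\kappa)+\Psi(2\ell)-2\Psi(2\ell-2h)}\to0 .
\]
We define
\[
 \sigma^\lambda_x=\sigma_x+q_\lambda(x)\tau,\qquad
 \theta(x)=\cos(\lambda x_1),\qquad
 \nu^\lambda_x=\nu_x+\theta(x)\sigma^\lambda_x .
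\]
By construction, $Z_\lambda(x,\sigma^\lambda_x)=0$ for all $x$. For large
$\lambda$ we have $|\sigma^\lambda_x|\leq\frac12\nu_x$, so $\nu^\lambda$ is a
state. Its mean is $\bar\nu+(W+\ell^2q_\lambda)\theta$, which proves the first
limit.

\emph{Step 3: the error.}
Bilinearity and antisymmetry give
\begin{multline*}
 \cB_z(\nu^\lambda_x,\nu^\lambda_{x+z})-\cB_z(\nu_x,\nu_{x+z})
 =\theta(x)\,\cB_z(\sigma^\lambda_x,\nu_{x+z}-\nu_x)\\
 +\big(\theta(x)-\theta(x+z)\big)\,\cB_z(\sigma^\lambda_x,\nu_x)
 +\theta(x+z)\,\cB_z(\nu^\lambda_x,\sigma^\lambda_{x+z}-\sigma^\lambda_x).
\end{multline*}
Each term is integrable in $z$, since $A<1$. We have
\[
 \theta(x)-\theta(x+z)
 =\theta(x)(1-\cos\lambda z_1)+\sin(\lambda x_1)\sin(\lambda z_1),
\]
and the part with $\sin(\lambda z_1)$ integrates to zero because $\cB_z$ is even
in $z$. The first two terms thus integrate to
$\theta(x)Z_\lambda(x,\sigma^\lambda_x)=0$. In the third term we replace
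$\sigma^\lambda$ by $\sigma$ and obtain, uniformly in $x$,
\[
 \cA\nu^\lambda(x)-\cA\nu(x)
 =\int\theta(x+z)\big[f^1_x(z)+\theta(x)f^2_x(z)\big]\,dz
 +O\big(\|q_\lambda\|_{C^1}\big),
\]
where
\[
 f^1_x(z)=\cB_z(\nu_x,\sigma_{x+z}-\sigma_x),\qquad
 f^2_x(z)=\cB_z(\sigma_x,\sigma_{x+z}-\sigma_x).
\]
The maps $x\mapsto f^i_x\in L^1(B_1)$ do not depend on $\lambda$, are continuous,
and vanish for $|x|\geq2$. Their ranges are compact, and the Riemann--Lebesgue
lemma holds uniformly on compact subsets of $L^1$. This proves the second limit.
\end{proof}

\subsection*{An irregular stationary solution}

\begin{proposition}\label{prop:U}
There are compactly supported functions $U\in L^\infty(\X)$ and $g\in C(\X)$ such
that $U\notin H^s(\X)$ for every $s>0$ and
\begin{equation}\label{stationary}
 \frac12\iint\Phi(\delta U,z)\,\delta\varphi\,dx\,dz=\int g\varphi\,dx
 \quad\text{for all }\varphi\in C_c^\infty(\X).
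\end{equation}
\end{proposition}
\begin{proof}
Starting from $\nu^0$, we obtain a state $\nu^{n+1}$ from $\nu^n$ by
Lemma~\ref{lem:step}, with a function $W_n$ and a frequency $\lambda_n$. We write
$(\cdot,\cdot)$ for the integral of a product over $\X$, and
\[
 U_n=\bar\nu^n,\qquad d_n=U_{n+1}-U_n,\qquad c_n=\int W_n\,dx,\qquad
 e_n=\cos(\lambda_nx_1).
\]
The functions $U_n$ vanish outside $B_1$ and $|U_n|\leq\ell$. The function $W_n$
is fixed before $\lambda_n$ is chosen. As $\lambda_n\to\infty$, we have
$d_n\to0$ weakly in $L^2$, $(d_n,e_n)\to c_n/2$ and $(U_n,e_n)\to0$. We may thus
choose $\lambda_n$ so large that
\begin{enumerate}
\item[(i)] $\|\cA\nu^{n+1}-\cA\nu^n\|_\infty\leq2^{-n}$;
\item[(ii)] $|(d_n,U_k)|\leq2^{-n}$ for $k\leq n$;
\item[(iii)] $(d_n,e_n)\geq\frac38c_n$, $|(U_n,e_n)|\leq\frac18c_n$, and
 $|(d_n,e_k)|\leq\frac182^{-n}c_k$ for $k<n$;
\item[(iv)] $\log\lambda_n\geq n+1/c_n$.
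\end{enumerate}
By (i), $\cA\nu^n$ converges uniformly to a continuous function $g$ which vanishes
outside $B_2$. By (ii), for $m>n$,
\[
 \big|\,\|U_m\|_2^2-\|U_n\|_2^2-\|U_m-U_n\|_2^2\,\big|
 =2\,|(U_m-U_n,U_n)|\leq2^{2-n}.
\]
So the bounded sequence $\|U_n\|_2^2-2^{3-n}$ is non-decreasing, and $\|U_n\|_2$
converges. The same estimate then shows that $U_n$ is a Cauchy sequence in $L^2$.
Let $U$ be its limit.

By (iii), $c_n\leq\frac83\|d_n\|_1\to0$, so $\int V_{\nu^n}\,dx\to0$
by~\eqref{gain}. The functions
\[
 r_n(x)=\int|a-U(x)|\,\nu^n_x(da)\leq V_{\nu^n}(x)^{1/2}+|U_n(x)-U(x)|
\]
vanish outside $B_1$ and therefore tend to $0$ in $L^1$. By~\eqref{Phi},
\[
 \big|\cB_z(\nu^n_x,\nu^n_{x+z})-\Phi(\delta U,z)\big|
 \leq C|z|^{-N-A}\big(r_n(x)+r_n(x+z)\big).
\]
By symmetry,
$(\cA\nu^n,\varphi)=\frac12\iint\cB_z(\nu^n_x,\nu^n_{x+z})\,\delta\varphi\,dx\,dz$.
Since $|\delta\varphi|\leq C|z|$, we may pass to the limit and
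obtain~\eqref{stationary}.

Finally, by (iii) and (iv),
\[
 (U,e_n)=(U_n,e_n)+(d_n,e_n)+\sum_{m>n}(d_m,e_n)
 \geq\frac{c_n}8\geq\frac1{8\log\lambda_n}.
\]
Suppose that $U\in H^s$ with $s>0$. Since $U=\zeta_1U$, we would have
\[
 (U,e_n)\leq\|U\|_{H^s}\|\zeta_1e_n\|_{H^{-s}}\leq C\lambda_n^{-s}.
\]
This is a contradiction, because $\lambda_n\to\infty$.
\end{proof}

\subsection*{Solutions of the initial value problem}
We use the following classical result \cite[Theorems~3.4 and~3.6]{Bre}. Let
$\cJ:L^2\to[0,\infty]$ be convex, lower semicontinuous and finite on a dense set,
and let $w_0,g\in L^2$. Then there is $w\in C([0,\infty),L^2)$, locally absolutely
continuous on $(0,\infty)$, such that $w(0)=w_0$ and
\begin{equation}\label{flow}
 \xi(t):=-\dt w(t)-g\in\partial\cJ(w(t))\quad\text{for almost every }t>0.
\end{equation}
In particular, $\cJ(w(t))<\infty$ for almost every $t$.

\begin{proof}[Proof of Theorem~\ref{thm:wild}]
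\emph{Step 1: a gradient flow.}
Let $U$ and $g$ be as in Proposition~\ref{prop:U}. For $w\in L^2(\X)$ define
\[
 \cJ(w)=\frac12\iint\int_0^{\delta w}
 \big[\Phi(\delta U+r,z)-\Phi(\delta U,z)\big]\,dr\,dx\,dz .
\]
By~\eqref{Phi}, the inner integral is a convex function of $\delta w$ and is at
least $\frac12|\delta w|^2|z|^{-N-A_1}$. So $\cJ$ is convex, lower semicontinuous
by the Fatou lemma, and $0\in\partial\cJ(0)$. The upper bound in~\eqref{Phi}
shows that it is finite on $C_c^\infty$. Let $w$ solve~\eqref{flow} with
$w_0=u_0-U$. Then
\begin{equation}\label{wHs}
 w(t)\in H^{A_1/2}(\X)\quad\text{for almost every }t .
\end{equation}

\emph{Step 2: bounds in $L^1$ and $L^\infty$.}
We follow the argument of B\'enilan and Crandall~\cite{BC}. Let $p:\R\to\R$ be
non-decreasing and $1$-Lipschitz with $p(0)=0$. Let $\xi_i\in\partial\cJ(w_i)$,
$i=1,2$, and $q=p(w_1-w_2)$. At each point, $\delta q$ lies between $0$ and
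$\delta w_1-\delta w_2$. Convexity of the integrand gives
$\cJ(w_1-q)+\cJ(w_2+q)\leq\cJ(w_1)+\cJ(w_2)$, and therefore
\begin{equation}\label{accretive}
 \big(\xi_1-\xi_2,\,p(w_1-w_2)\big)\geq0 .
\end{equation}
By scaling, this holds with any Lipschitz constant.

Let $k(t)=1+\|w_0\|_\infty+t\|g\|_\infty$. From~\eqref{accretive} with
$w_2=\xi_2=0$ we get
\[
 \frac12\frac d{dt}\big\|(\pm w-k)^+\big\|_2^2
 \leq\int\big(\mp g-\|g\|_\infty\big)(\pm w-k)^+\,dx\leq0 ,
\]
so $|w(t)|\leq k(t)$. Next, let $p_j(r)=\max(-1,\min(1,jr))$, whose primitives
vanishing at $0$ increase to $|r|$. We test~\eqref{flow} with $p_j(w(t))$, and the
difference of~\eqref{flow} at times $t+h$ and $t$ with $p_j(w(t+h)-w(t))$.
Using~\eqref{accretive} and letting $j\to\infty$, we find
\[
 \|w(t)\|_1\leq\|w_0\|_1+t\|g\|_1,\qquad
 \|w(t+h)-w(t)\|_1\leq\|w(h)-w_0\|_1 .
\]
As $h\to0$, we have $w(h)\to w_0$ in $L^2$ and $\limsup\|w(h)\|_1\leq\|w_0\|_1$.
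Hence $w(h)\to w_0$ in $L^1$, and so $w\in C([0,\infty),L^1)$.

\emph{Step 3: the equation.}
Put $u=U+w$, so that $u(0)=u_0$. Let $\varphi\in C_c^\infty(\X)$ and let $t$ be
such that~\eqref{flow} holds. Since $w(t)$ is bounded, we may differentiate
$h\mapsto\cJ(w(t)+h\varphi)$ under the integral sign, with the majorant
$C|z|^{-N-A}|\delta\varphi|$. Together with~\eqref{stationary}, this gives
\[
 (\xi(t),\varphi)
 =\frac12\iint\big[\Phi(\delta u,z)-\Phi(\delta U,z)\big]\delta\varphi
 =\frac12\iint G_u\,\delta\varphi-(g,\varphi).
\]
By~\eqref{flow}, $(\dt u,\varphi)+\frac12\iint G_u\,\delta\varphi=0$. Thus $u$
satisfies~\eqref{weak}. To obtain bounds which are uniform in time, we keep $u$
on $[0,1]$ and continue it by the entropy solution starting from $u(1)$. The
resulting function is continuous in $L^1$, so it satisfies~\eqref{weak} across
$t=1$. It is a very weak solution in the required class.

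\emph{Step 4: a continuum of solutions.}
For $y\in\X$ we repeat the construction with $U^y=U(\cdot-y)$ and $g(\cdot-y)$,
keeping the same $u_0$. By~\eqref{wHs}, we obtain a very weak solution $u^y$ with
$u^y(t)-U^y\in H^{A_1/2}$ for almost every $t\in(0,1)$. Suppose that $u^y=u^{y'}$
and $y\neq y'$. Then $U^y-U^{y'}\in H^{A_1/2}$. Adding translates of this
function, we get $U-U^{j(y'-y)}\in H^{A_1/2}$ for every integer $j\geq1$. For
large $j$, multiplication by $\zeta_1$ gives $U\in H^{A_1/2}$, which contradicts
Proposition~\ref{prop:U}. Hence the solutions $u^y$ are pairwise distinct.
\end{proof}

\begin{remark}
By the lower bound in~\eqref{Phi}, a solution of finite energy belongs to
$H^{A_1/2}$ at almost every time. So all the solutions $u^y$ have infinite energy,
and none of them is the entropy solution.
\end{remark}

\section{Examples}\label{sec:examples}

\begin{lemma}\label{lem:cone}
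Let $\rho_1,\dots,\rho_j$ be admissible jump kernels. Let $k_1,\dots,k_j$ be
symmetric Lipschitz functions on $\X\times\X$ with values in a compact subset of
$(0,\infty)$. Then $\sum_ik_i(x,y)\rho_i$ is an admissible jump kernel.
\end{lemma}
\begin{proof}
Conditions (C1), (C2) and (C4) are immediate. Condition (C3) holds because the
functions $\log k_i$ are Lipschitz.
\end{proof}

\begin{proposition}
The following kernels, in which $z=y-x$, are admissible.
\begin{enumerate}
\item[(a)] \emph{Doubly non-linear operator.} For $p\geq2$, $0<s<1$ and a
 non-decreasing, locally Lipschitz function $f$,
 \[
  \rho=\frac{|f(a)-f(b)|^{p-1}}{|a-b|}\,|z|^{-N-sp}\qquad(\rho=0\text{ if }a=b).
 \]
\item[(b)] \emph{Convex diffusion operator.} For a convex function
 $f:\R\to[0,\infty)$ and an even Borel function $\mu\geq0$ with
 $\int(1\wedge|z|^2)\mu\,dz<\infty$,
 \[
  \rho=\big(f(a)+f(b)\big)\mu(z).
 \]
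\item[(c)] \emph{Variable order.} For a continuous, non-decreasing function
 $\Psi:[0,\infty)\to\R$ with $\Psi(0)<2$,
 \[
  \rho=|z|^{-N-\Psi(|a-b|)}\one_{\{|z|<1\}} .
 \]
\end{enumerate}
\end{proposition}
\begin{proof}
Conditions (C1) and (C3) are clear, and so is (C2) in cases (a) and (c). In case
(b), condition (C2) is the inequality
$(a-b)(f(a)+f(b))\geq(c-d)(f(c)+f(d))$ for $a\geq c\geq d\geq b$, proved in
\cite[Proposition~5.5]{KKK}. Condition (C4) holds with $m_R(z)$ equal to
\[
 C_R(1\wedge|z|)^{p-2}|z|^{-N-sp},\qquad C_R\,\mu(z),\qquad
 |z|^{-N-\Psi(R|z|)}\one_{\{|z|<1\}},
\]
respectively.
\end{proof}

\begin{remark}
For these three examples the theory of~\cite{KKK} requires, respectively, $sp<1$,
a radial $\mu$ with $\int(1\wedge|z|)\mu\,dz<\infty$, and $\Psi<1$. It does not
allow the variable coefficients of Lemma~\ref{lem:cone}. In example (c) the order
may even exceed two for large increments.
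\end{remark}

\end{document}
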